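\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A free Yamada-Watanabe theorem]{A free Yamada-Watanabe theorem\\ and its applications to large matrix diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pathwise uniqueness and strong existence are established for the free stochastic differential equation $dX=g(X)\,dZ\,h(X)+h(X)\,dZ^*g(X)+b(X)\,dt$ with nondegenerate coefficients, when $gh$ is only $1/2$-H\"older continuous and $g/h$, $b/(gh)$ are Lipschitz. The exponent $1/2$ is shown to be optimal. As an application, two solutions of the corresponding $p\times p$ matrix equation with the same initial value and the same Brownian matrix coincide asymptotically as $p\to\infty$.
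\end{abstract}

\maketitle

\section{Introduction}

This article gives a noncommutative version of the Yamada-Watanabe theorem \cite{YW}, with the classical H\"older exponent $1/2$. It concerns the matrix stochastic differential equation (SDE)
\begin{equation}\label{eq:matrix}
dX_t=\frac1{\sqrt p}\Big(g(X_t)\,dB_t\,h(X_t)+h(X_t)\,dB_t^T\,g(X_t)\Big)+b(X_t)\,dt
\end{equation}
in the limit $p\to\infty$, where the normalized Brownian $p\times p$ matrix becomes a circular Brownian motion and \eqref{eq:matrix} becomes a free SDE. The result is stated in Section \ref{sec:free}, Theorem \ref{thm:main}. In particular, if $S$ is a free Brownian motion, then
\[
dX_t=\sqrt{\sigma(X_t)}\,dS_t\,\sqrt{\sigma(X_t)}
\]
has a unique strong solution from every bounded self-adjoint initial value, for every $1/2$-H\"older function $\sigma$ lying between two positive constants.

Graczyk and Ma{\l}ecki \cite{GM} proved a ``spectral'' Yamada-Watanabe theorem for \eqref{eq:matrix}. It gives pathwise uniqueness for the equations of the eigenvalues and eigenvectors. These are driven by auxiliary Brownian motions built from the solution, and \cite{GM} asked about uniqueness for the matrix equation itself. The eigenvalue theory was developed further in \cite{GM2,Ma}, and the large $p$ limit of the spectrum in \cite{MP}.

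For free SDEs, the well-posedness results known to us require coefficients that are at least Lipschitz on the spectrum of the solution, see Biane and Speicher \cite{BS2} and Kargin \cite{Ka}. The square roots in the free Wishart and Jacobi equations are treated in \cite{CD,De} while the spectrum stays away from their singularities. The hypotheses of \cite{GM} also force $gh$ to be locally Lipschitz away from its zeros. In Theorem \ref{thm:main} it may be nowhere differentiable.

Section \ref{sec:overlap} contains the proof. The scalar argument with local times is not available. We use instead a closed deterministic equation for the overlaps between the eigenvectors of two solutions. In the Sobolev space $H^s$ of the Lamperti coordinate, an exact identity shows that the dissipation in this equation is $s+\frac12$ times the effect of the noise, and that the terms linear in the increments of $gh$ cancel. So the dissipation wins for $s>\frac12$. The endpoint is reached by letting $s\downarrow\frac12$, as in Yudovich's uniqueness argument \cite{Yu}.

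In Section \ref{sec:sharp} the same identity, with $s<\frac12$, shows that pathwise uniqueness can fail for every H\"older exponent below $1/2$ (Theorem \ref{thm:sharp}). This is a free counterpart of Barlow's example \cite{Ba}.

In Section \ref{sec:appl} we return to \eqref{eq:matrix}. We prove that pathwise uniqueness holds asymptotically as $p\to\infty$, and that every weak solution is asymptotically strong (Theorem \ref{thm:matrix}). Exact uniqueness for a fixed $p$, and coefficients $g,h$ with zeros, are not treated here.

\section{A free Yamada-Watanabe theorem}\label{sec:free}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$ and a filtration $(\M_t)$. Put $\|A\|_\tau^2=\tau(A^*A)$. Let $Z=(S^1+iS^2)/\sqrt2$ be a circular Brownian motion. This means that $S^1,S^2$ are freely independent adapted free Brownian motions whose increments after time $t$ are jointly free from $\M_t$.

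We use the following facts from \cite{BS1}, see also \cite{Ni}. For adapted norm-continuous $U,V$, the integral $\int U\,dZ\,V$ is the limit of its Riemann sums. It satisfies the It\^o isometry with respect to the norm of $U\otimes V$ in $L^2(\tau\otimes\tau)$, and
\begin{equation}\label{eq:bdg}
\Big\|\int_{t_0}^{t_1} U\,dZ\,V\Big\|_{op}\le 4\sqrt{t_1-t_0}\,\sup_{[t_0,t_1]}\|U\|_{op}\|V\|_{op}.
\end{equation}
It\^o's product formula holds with the rules, for adapted $A$,
\begin{equation}\label{eq:rules}
dZ\,A\,dZ^*=dZ^*A\,dZ=\tau(A)\,dt,\qquad dZ\,A\,dZ=dZ^*A\,dZ^*=0 .
\end{equation}

Let $g,h,b:\R\to\R$ be continuous. A \emph{solution} of
\begin{equation}\label{eq:free}
dX_t=g(X_t)\,dZ_t\,h(X_t)+h(X_t)\,dZ_t^*\,g(X_t)+b(X_t)\,dt
\end{equation}
is a self-adjoint, adapted, norm-continuous process satisfying the integrated equation. It is \emph{strong} if each $X_t$ belongs to the von Neumann algebra generated by $X_0$ and $(Z_u)_{u\le t}$. Our hypothesis is the following.
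\begin{itemize}
\item[\bf(H)] The functions $g,h,b$ are bounded, $\inf g>0$ and $\inf h>0$. The product $gh$ is $1/2$-H\"older continuous. The quotients $g/h$ and $b/(gh)$ are Lipschitz continuous.
\end{itemize}
It implies that $g,h,b$ are $1/2$-H\"older continuous.

\begin{theorem}\label{thm:main}
Assume {\rm(H)}. For every self-adjoint $X_0\in\M_0$, equation \eqref{eq:free} has exactly one solution on $[0,\infty)$, and this solution is strong.
\end{theorem}

\begin{remark}
The spectrum of a solution stays bounded on bounded time intervals. So uniqueness holds as soon as (H) holds on every compact interval.
\end{remark}

For self-adjoint $X,Y\in\M$, left multiplication by $X$ and right multiplication by $Y$ commute on $L^2(\M,\tau)$. Hence, as in Connes \cite{Co}, there is a probability measure $\pi$ on $\R^2$ with
\[
\pi(f\otimes\varphi)=\tau\big(f(X)\varphi(Y)\big).
\]
We call it the \emph{overlap measure}. For $p\times p$ matrices with eigenpairs $(x_i,u_i)$ and $(y_j,v_j)$ it equals $p^{-1}\sum_{i,j}|\langle u_i,v_j\rangle|^2\delta_{(x_i,y_j)}$. Its marginals are the spectral distributions of $X$ and $Y$, and
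\begin{equation}\label{eq:dist}
\|f(X)-f(Y)\|_\tau^2=\int|f(x)-f(y)|^2\,\pi(dx,dy).
\end{equation}
For bounded Lipschitz coefficients, \eqref{eq:dist} and the It\^o isometry make the Picard iteration converge in $\|\cdot\|_\tau$, while \eqref{eq:bdg} controls the operator norms. In that case \eqref{eq:free} has a unique solution, which is strong. Under (H) the same computation gives only $\|X_t-Y_t\|_\tau\le Ct$ for two solutions with $X_0=Y_0$.

\section{Eigenvalues and eigenvectors of two solutions}\label{sec:overlap}

\subsection{The overlap equation}
We write $f[x,y]=\frac{f(x)-f(y)}{x-y}$ and $f[x,x,y]=\partial_xf[x,y]$ for divided differences. Put
\[
N(x,y)=\big(g(x)h(y),\,h(x)g(y)\big)\in\R^2,\qquad G(x,y)=|N(x,y)|^2,
\]
\[
L_\mu f(x)=b(x)\,\partial_xf(x)+\int G(x,y)f[x,x,y]\,\mu(dy),\qquad Df(x,y)=N(x,y)f[x,y].
\]
For measures $\pi_1,\pi_2$ on $\R^2$ and vector-valued kernels $\Phi,\Psi$, let
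\[
(\pi_1\otimes\pi_2)(\Phi,\Psi)=\iint \Phi(x_1,x_2)\cdot\Psi(y_1,y_2)\,\pi_1(dx_1,dy_1)\,\pi_2(dx_2,dy_2).
\]

\begin{lemma}\label{lem:overlap}
Let $X,Y$ solve \eqref{eq:free}. Let $\pi_t$ be the overlap measure of $X_t,Y_t$, with marginals $\mu_t,\nu_t$. Then for $f,\varphi\in C^2$
\begin{equation}\label{eq:overlap}
\frac d{dt}\pi_t(f\otimes\varphi)=\pi_t\big(L_{\mu_t}f\otimes\varphi+f\otimes L_{\nu_t}\varphi\big)+(\pi_t\otimes\pi_t)(Df,D\varphi).
\end{equation}
If $Y$ solves an equation with other coefficients, these are used in $L_{\nu_t}\varphi$ and $D\varphi$. If $Y$ is driven by $\varrho Z+\sqrt{1-\varrho^2}\,\widetilde Z$, where $\widetilde Z$ is a free copy of $Z$ in the same filtration, the last term is multiplied by $\varrho$.
\end{lemma}

\begin{proof}
By approximation it suffices to consider monomials. By \eqref{eq:rules},
\[
dX\,X^j\,dX=\int G(X,y)\,y^j\mu_t(dy)\,dt ,
\]
so the drift of $f(X_t)$ is $(L_{\mu_t}f)(X_t)$. Similarly,
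\[
\tau\big(X^i\,dX\,X^j\,Y^k\,dY\,Y^l\big)=\tau\big(X^ig(X)g(Y)Y^l\big)\,\tau\big(X^jh(X)h(Y)Y^k\big)\,dt+(g\leftrightarrow h).
\]
Summing over $i+j=\deg f-1$ and $k+l=\deg\varphi-1$ gives the last term of \eqref{eq:overlap}. Stochastic integrals have trace zero. The two variants follow from the same computation.
\end{proof}

An \emph{overlap flow} is a weakly continuous family $(\pi_t)$ of probability measures on $\R^2$, with locally bounded second moments, which satisfies \eqref{eq:overlap} for $f,\varphi\in C_c^\infty$. By truncation, \eqref{eq:overlap} extends to $C^2$ functions with bounded first and second derivatives. Each marginal therefore solves
\begin{equation}\label{eq:marg}
\frac d{dt}\mu_t(f)=\mu_t(L_{\mu_t}f)=\mu_t(b\,\partial_xf)+\frac12\iint G(x,y)\,(\partial_xf)[x,y]\,\mu_t(dx)\mu_t(dy),
\end{equation}
and this equation extends also to $f=x^2$. It is the equation of the limiting spectrum studied in \cite{MP}. Theorems \ref{thm:main} and \ref{thm:matrix} will follow from a deterministic statement.

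\begin{theorem}\label{thm:diag}
Assume {\rm(H)}. If an overlap flow is carried by the diagonal $\{x=y\}$ at time $0$, then it is carried by the diagonal at all times.
\end{theorem}

\subsection{A bound for the spectral density}
Throughout Section \ref{sec:overlap}, the positive constants $c,C$ depend only on the constants in the hypotheses on $g,h,b$.

\begin{lemma}\label{lem:density}
Assume {\rm(H)} and let $(\mu_t)$ be a weakly continuous family of probability measures solving \eqref{eq:marg}. For $0<t\le1$, the measure $\mu_t$ has a density bounded by $Ct^{-1/2}$.
\end{lemma}

\begin{proof}
Let $z=E+i\eta$ with $0<\eta\le1$. Put $r(x)=(x-z)^{-1}$ and $U(t,E,\eta)=\im\mu_t(r)$. We have $L_{\mu_t}r=r^2P$, where $P(x)=-b(x)+\int G(x,y)r(y)\mu_t(dy)$. This function satisfies
\[
\im P(E)\ge cU,\qquad |P(x)-P(E)|\le C|x-E|^{1/2}\big(1+\mu_t(|r|)\big).
\]
Since $\mu_t(r^2)=\partial_\eta U+i\partial_EU$, at a point where $\partial_EU=0$ and $\partial_\eta U\le0$ we get
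\begin{equation}\label{eq:U}
\partial_tU\le cU\partial_\eta U+C\big(1+\mu_t(|r|)\big)\mu_t(|r|^{3/2}).
\end{equation}

The function $v=(\eta+\sqrt{\eta^2+t})^{-1}$ satisfies $\partial_tv=\frac12v\,\partial_\eta v<0$. Consider the barrier
\[
\overline U=e^{-K\eta^{1/6}}(Av+\eps\eta^{-2}),\qquad A\ge3e^K,\quad\eps>0,
\]
which exceeds $1$ for $t\le1$. As $U\le1/\eta$, we have $U<\overline U$ for $t=0$, for $\eta=1$ and for small $\eta$. By tightness the same holds for large $|E|$.

Suppose that $U$ touches $\overline U$, and consider a point of contact at the first such time. At this time every interval of length $2\eta$ has mass at most $2\eta\overline U$. Hence $\mu_t(|r|^{3/2})\le C\overline U\eta^{-1/2}$, and Jensen's inequality gives $1+\mu_t(|r|)\le C\overline U\eta^{-1/3}$. Now \eqref{eq:U} yields
\[
\partial_t\overline U\le c\,\overline U\partial_\eta\overline U+C\,\overline U^2\eta^{-5/6}.
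\]
For $K=6C/c$ this implies $\partial_tv\le ce^{-K}Av\,\partial_\eta v$, which is false for large $A$. Thus $U<\overline U$. Letting $\eps\to0$ gives $U\le At^{-1/2}$, and the lemma follows as $\eta\to0$.
\end{proof}

\subsection{Energy inequality for the eigenvectors}\label{sec:en1}
In this subsection and the next one we fix $n\ge e^8$ and put
\[
\delta=\frac1{\log n},\qquad s=\frac12+\delta,\qquad \omega(u)=\min\big(1,\,|u|^{1/2},\,n^{1/4}|u|^{3/4}\big).
\]
Let $a=\sqrt2\,gh$ and $q=g/h$. Besides (H), we assume that $a$ is smooth with bounded derivatives and that
\begin{equation}\label{eq:mod}
|a(x)-a(y)|\le C\omega(x-y).
\end{equation}
This holds for a bounded $1/2$-H\"older function mollified at scale $1/n$. Let $\mu$ be a probability measure with density at most $\Lambda$, where $\Lambda\ge1$. Constants do not depend on $n$, on $\mu$ or on the derivatives of $a$.

We use the Lamperti coordinate $\xi=\int_0^xdv/a(v)$, and write $\eta$ for the coordinate of $y$. This change of variable is bi-Lipschitz. Functions of $x$ are from now on regarded as functions of $\xi$. A prime denotes $\partial_\xi=a\,\partial_x$, and $\|\cdot\|_2$ is the norm of $L^2(d\xi)$. For two points $\xi_1,\xi_2$ put
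\[
u=\xi_1-\xi_2,\qquad f_j=f(\xi_j),\qquad \Delta f=f_1-f_2,\qquad \bar f=\tfrac12(f_1+f_2).
\]
With $\kappa(u)=|u|^{-1-2s}$ we define
\[
\E(f,\varphi)=\iint\Delta f\,\Delta\varphi\;\kappa\,d\xi_1d\xi_2,\qquad \langle f,\varphi\rangle=\int f\varphi\,d\xi+\E(f,\varphi),
\]
and we write $\E(f)=\E(f,f)$ and $\|f\|^2=\langle f,f\rangle$. Then $\langle f,\varphi\rangle=\int Jf\cdot\varphi\,d\xi$, where $J$ is the Fourier multiplier $1+c_s|\lambda|^{2s}$ and $c\le c_s\le C$. This formula defines the pairing when $\varphi$ is not regular. Since $n^\delta$ is a constant,
\begin{equation}\label{eq:omega}
\int\big(\omega(u)^2+|u|\,\omega(u)\big)\kappa(u)\,du\le C/\delta .
\end{equation}

For a Lipschitz function $V$ we have $\Delta f\,\Delta(Vf')=\frac12(V_1\partial_1+V_2\partial_2)(\Delta f)^2$. Integration by parts gives
\begin{equation}\label{eq:transport}
|\E(f,Vf')|\le C\|V'\|_\infty\,\E(f),\qquad|\langle f,Vf'\rangle|\le C\|V'\|_\infty\|f\|^2 .
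\end{equation}
Finally,
\begin{equation}\label{eq:G}
G(x,y)=a(x)a(y)\big(1+(x-y)e(x,y)\big),\qquad e(x,y)=\frac{(q(x)-q(y))^2}{2q(x)q(y)(x-y)},
\end{equation}
and $|e|+|\partial_xe|\le C/(1+|x-y|)$. Thus $V_0=b/a+\int a(y)e(\cdot,y)\mu(dy)$ satisfies $\|V_0'\|_\infty\le C$.

\begin{proposition}\label{prop:vec}
Let $\cN_\mu(f)=\int\|Df(\cdot,y)\|^2\mu(dy)$. For $f\in C_c^\infty$,
\[
\langle f,L_\mu f\rangle+(1+c\delta)\,\cN_\mu(f)\le C\delta^{-1}\Lambda\|f\|^2 .
\]
\end{proposition}

\begin{proof}
For fixed $y$ write $\psi=f[\cdot,y]$, $N=N(\cdot,y)$ and $e=e(\cdot,y)$. Then $f-f(y)=(x-y)\psi$ and $Df(\cdot,y)=N\psi$. Since $(x-y)\psi'=f'-a\psi$, formula \eqref{eq:G} gives
\begin{equation}\label{eq:Ldec}
L_\mu f=V_0f'+\int a(y)\,(\psi'-ae\psi)\,\mu(dy).
\end{equation}

Put
\[
F_1=\tfrac12\Delta\psi\,(\Delta f+\psi_2\Delta x),\qquad F_2=\tfrac12\Delta\psi\,(\Delta f+\psi_1\Delta x).
\]
Using $\Delta f=(x_1-y)\Delta\psi+\psi_2\Delta x$, we find $\partial_1F_1=\psi_1'\Delta f+a_1\bar\psi\,\Delta\psi$. By symmetry, $\partial_2F_2=-\psi_2'\Delta f-a_2\bar\psi\,\Delta\psi$. This proves the basic identity
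\begin{equation}\label{eq:key}
\Delta f\,\Delta\psi'+\bar\psi\,\Delta\psi\,\Delta a=\partial_1F_1+\partial_2F_2,\qquad F_1-F_2=-\tfrac12(\Delta\psi)^2\Delta x .
\end{equation}
Multiply it by $\kappa$, integrate in $\xi_2$ with $u$ fixed, and then integrate by parts in $u$. There are no boundary terms, because $\psi=O(1/|\xi|)$ and $\int(F_1-F_2)d\xi_2=O(\min(|u|^3,|u|))$. As $\Delta(a\psi)=\bar a\Delta\psi+\bar\psi\Delta a$, we obtain
\[
\E(f,\psi')+\E(\psi,a\psi)=\iint\Big(\bar a-(1+\delta)\frac{\Delta x}u\Big)(\Delta\psi)^2\kappa .
\]
The quotient $\Delta x/u$ is an average of $a$. So the bracket is at most $C|u|^{1/2}-c\delta$, and it is at most $-c\delta/2$ for $|u|\le c'\delta^2$. Also $\int_{|u|>c'\delta^2}|u|^{1/2}\kappa\,du\le C/\delta$. Therefore
\begin{equation}\label{eq:diss}
\E(f,\psi')+\E(\psi,a\psi)\le-c\delta\,\E(\psi)+C\delta^{-1}\|\psi\|_2^2 .
\end{equation}

Next we use the elementary identity
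\[
\Delta(\alpha\psi)\cdot\Delta(\beta\psi)=\Delta\psi\,\Delta(\alpha\cdot\beta\,\psi)+\psi_1\psi_2\,\Delta\alpha\cdot\Delta\beta ,
\]
once with $\alpha=\beta=N$ and once with $\alpha=x-y$, $\beta=ae$. By \eqref{eq:G},
\[
\E(N\psi)-a(y)\E(f,ae\psi)=a(y)\E(\psi,a\psi)+\iint\psi_1\psi_2\big(|\Delta N|^2-a(y)\Delta x\,\Delta(ae)\big)\kappa .
\]
By \eqref{eq:omega}, the last integral is at most $C\delta^{-1}\|\psi\|_2^2$, and $\E(N\psi)\le C\E(\psi)+C\delta^{-1}\|\psi\|_2^2$. For the $L^2$ part of the norm, note that $\int f\psi'd\xi=-\frac12\int a\psi^2d\xi\le0$. Together with \eqref{eq:diss} this yields, for a smaller $c$,
\[
a(y)\langle f,\psi'-ae\psi\rangle+(1+c\delta)\|N\psi\|^2\le C\delta^{-1}\|\psi\|_2^2+C\|f\|_2^2 .
\]
Integrate with respect to $\mu(dy)$. We conclude by \eqref{eq:Ldec}, \eqref{eq:transport} and
\[
\int\|\psi\|_2^2\,\mu(dy)\le C\Lambda\iint(\Delta f)^2u^{-2}\le C\Lambda\|f\|^2 .\qedhere
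\]
\end{proof}

\subsection{Energy inequality for the eigenvalues}
The difference of two solutions of \eqref{eq:marg} satisfies
\begin{equation}\label{eq:diff}
\frac d{dt}(\mu_t-\nu_t)(f)=(\mu_t-\nu_t)\big(M_{(\mu_t+\nu_t)/2}f\big),
\end{equation}
where
\[
M_\mu f(x)=b(x)\,\partial_xf(x)+\int G(x,y)\,(\partial_xf)[x,y]\,\mu(dy).
\]

\begin{proposition}\label{prop:val}
For $f\in C_c^\infty$ we have $\langle f,M_\mu f\rangle\le C\delta^{-1}\Lambda\|f\|^2$.
\end{proposition}

\begin{proof}
Put $k(\xi,\eta)=\frac{a(y)}{x-y}-\frac1{\xi-\eta}$. Then $\partial_\xi k=\frac1{(\xi-\eta)^2}-\frac{a(x)a(y)}{(x-y)^2}$, so
\[
|k|\le C\frac{\omega(\xi-\eta)}{|\xi-\eta|},\qquad|\partial_\xi k|\le C|\xi-\eta|^{-3/2}.
\]
Let $r=(\eps\delta)^2$, where $\eps$ is a small constant chosen below. Split $k=k_0+k_1$ by a smooth cutoff at scale $r$, with $k_0$ supported in $|\xi-\eta|\le2r$ and $k_1$ in $|\xi-\eta|\ge r$. By \eqref{eq:G},
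\begin{align*}
M_\mu f={}&\Big(V_0+\int k_1(\cdot,\eta)\mu(dy)\Big)f'+\int\Big(\frac{f'-f'(\eta)}{\xi-\eta}+k_0(\cdot,\eta)f'\Big)\mu(dy)\\
&+\int f'(\eta)\big(k(\eta,\cdot)-a\,e(\cdot,y)\big)\mu(dy).
\end{align*}
The vector field in the first term has Lipschitz constant at most $C\Lambda r^{-1/2}$, so \eqref{eq:transport} takes care of this term.

\emph{The second term.} Fix $\eta$ and translate it to $0$. Put $\zeta=(f'-f'(0))/\xi$ and $\theta=k_0f'$. We claim that
\begin{equation}\label{eq:claim}
\langle f,\zeta+\theta\rangle\le-c|f'(0)|^2+C\delta^{-1}\|f\|^2 .
\end{equation}
Let $(\alpha,\beta)_*=c_s\int|\lambda|^{2\delta-1}\hat\alpha\,\overline{\hat\beta}\,d\lambda$, with norm $|\cdot|_*$. Thus $\E(\alpha,\beta)=(\alpha',\beta')_*$. For $\lambda>0$ we have $\hat\zeta(\lambda)=-\int_\lambda^\infty t\hat f(t)dt$, so the derivative of $\hat\zeta$ is $\lambda\hat f$. Integration by parts in $\lambda$ gives
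\begin{equation}\label{eq:fourier}
\E(f,\zeta)=-\delta|\zeta|_*^2,\qquad \E(f,\theta)=(\zeta,(\xi\theta)')_*-2\delta(\zeta,\theta)_* .
\end{equation}
Moreover $|f'(0)|\le C|\hat\zeta(0+)|\le C|\hat\zeta(\lambda)|+C\|f\|_2$ for $0<\lambda<1$. Averaging the square of this inequality against $2\delta\lambda^{2\delta-1}d\lambda$, we get
\begin{equation}\label{eq:fprime}
|f'(0)|^2\le C\delta|\zeta|_*^2+C\|f\|^2 .
\end{equation}

With $v=\xi k_0$ we have $\theta=f'(0)k_0+v\zeta$ and $(\xi\theta)'=f'(0)v'+(\xi v\zeta)'$. We need three bounds.

(a) The functions $k_0$ and $v'$ are dominated by $C|\xi|^{-1/2}\mathbf 1_{|\xi|\le2r}$. Use their $L^1$ norms for $|\lambda|\le1$, and their $L^{4/3}$ norms with the Hausdorff-Young inequality for $|\lambda|>1$. This gives $|k_0|_*^2+|v'|_*^2\le C(r/\delta+r^{1/2})\le C\eps\delta$.

(b) The function $\xi v$ has Lipschitz constant at most $Cr^{1/2}$. Applying \eqref{eq:transport} to a primitive of $\zeta$ gives $|(\zeta,(\xi v\zeta)')_*|\le C\eps\delta|\zeta|_*^2$.

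(c) The sharp constant in Hardy's inequality \cite{He} shows that
\[
\||\xi|^{\delta-1/2}\alpha\|_2\le C\delta^{-1}\|\alpha\|_{\dot H^{1/2-\delta}}.
\]
By the double integral formula for this norm, multiplication by the indicator of a half-line therefore has norm at most $C/\delta$ on $\dot H^{1/2-\delta}$. By duality the same holds for $|\cdot|_*$. Writing $v=\int v'(t)\mathbf 1_{(t,\infty)}dt$, we get $|v\zeta|_*\le C\delta^{-1}r^{1/2}|\zeta|_*=C\eps|\zeta|_*$.

These bounds, with \eqref{eq:fourier} and \eqref{eq:fprime}, give
\[
|\theta|_*\le C\eps^{1/2}\big(|\zeta|_*+\|f\|\big),\qquad|\E(f,\theta)|\le C\eps^{1/2}\big(\delta|\zeta|_*^2+\|f\|^2\big).
\]
For the $L^2$ part of the pairing,
\[
\Big|\int f(\zeta+\theta)\,d\xi\Big|\le C\|f\|\,|\zeta+\theta|_*\le\frac\delta4|\zeta|_*^2+C\delta^{-1}\|f\|^2 .
\]
For small $\eps$ we obtain $\langle f,\zeta+\theta\rangle\le-\frac\delta2|\zeta|_*^2+C\delta^{-1}\|f\|^2$. Now \eqref{eq:claim} follows from \eqref{eq:fprime}.

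\emph{The third term.} Let $K\alpha(\xi)=\int k(\eta,\xi)\alpha(\eta)d\eta$. Up to bounded factors, $K$ is the difference of the Hilbert transforms in the variables $x$ and $\xi$. So it is bounded on $L^2$. We show that
\begin{equation}\label{eq:Kinc}
\|K\alpha(\cdot+u)-K\alpha\|_2\le C\omega(u)\|\alpha\|_2 .
\end{equation}
We may assume $|u|\le1$. By Young's inequality, the region $|\eta-\xi|\le2|u|$ contributes an operator of norm at most $C\int_0^{3|u|}\omega(t)\,dt/t\le C\omega(u)$. Outside this region,
\[
k(\eta,\xi+u)-k(\eta,\xi)=\frac{a(\xi+u)-a(\xi)}{y-x}+O\Big(\frac{|u|\,\omega(\eta-\xi)}{|\eta-\xi|^2}\Big).
\]
The remainder has integral at most $C\omega(u)$. In the variable $x$, the truncated kernel $1/(y-x)$ differs from that of a standard truncated Hilbert transform by $O(|u|^{-1}\mathbf 1_{|x-y|\le C|u|})$. Truncated Hilbert transforms are uniformly bounded on $L^2$, so \eqref{eq:Kinc} holds.

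By \eqref{eq:omega} we get $\|K\alpha\|^2\le C\delta^{-1}\|\alpha\|_2^2$, and also $\|a\,e(\cdot,y)\|^2\le C/\delta$. Take for $\alpha$ the product of $f'$ and the density of $\mu$ with respect to $d\eta$. The third term then contributes at most
\[
C(\Lambda/\delta)^{1/2}\,\|f\|\,\mu(|f'|^2)^{1/2}.
\]
Up to $C\delta^{-1}\Lambda\|f\|^2$, this is absorbed by the term $-c\,\mu(|f'|^2)$ coming from \eqref{eq:claim}.
\end{proof}

We also need a crude bound, which uses no cancellation.

\begin{lemma}\label{lem:R}
Let $Rf(x)=|\partial_xf(x)|+\int\big(|f[x,x,y]|+|(\partial_xf)[x,y]|\big)\mu(dy)$. Then
\[
\|Rf\|_2\le C\delta^{-1}\Lambda\|Jf\|_2 .
\]
\end{lemma}

\begin{proof}
Put $\alpha=\partial_xf=f'/a$. Since $f[x,x,y]=(y-x)^{-2}\int_x^y(\alpha(v)-\alpha(x))dv$, the region $|x-y|\le1$ contributes at most $C\Lambda\int_{|v-x|\le1}|\alpha[x,v]|\,dv$. In the variable $\xi$ we have $\|\alpha(\cdot+u)-\alpha\|_2\le C|u|^{2\delta}\|Jf\|_2$, so Minkowski's inequality gives the required bound for this region.

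For $|x-y|>1$ the integrand is at most $C(|f|+|\alpha|)(x)+C(|f|+|\alpha|)(y)/|x-y|$. It remains to note that $\mu(|f|+|\alpha|)\le C\Lambda^{1/2}\|Jf\|_2$.
\end{proof}

\subsection{Uniqueness and strong existence}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
It suffices to work on an interval $[0,T]$, where $T\le1$ depends only on the coefficients, because the argument can then be repeated.

For large $n$, mollify $a$ at scale $1/n$ and keep $g/h$ and $b/a$ unchanged. The new coefficients satisfy (H) and \eqref{eq:mod} uniformly in $n$, and they are uniformly within $Cn^{-1/2}$ of $g,h,b$. Denote their operators by $\tilde L,\tilde M,\tilde D$. The coordinate $\xi$, the norm $\|\cdot\|$ and the form $\cN$ refer to the new coefficients. For a fixed $f\in C_c^\infty$ the norm $\|f\|$ is bounded in $n$. By Lemma \ref{lem:density} we may take $\Lambda=Ct^{-1/2}$ at time $t$. Put
\[
t_0=n^{-1/8},\qquad\eps=n^{-1/2}.
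\]

\emph{Step 1: small times.} Let $m(t)=\int(x-y)^2d\pi_t$. By \eqref{eq:overlap} and \eqref{eq:marg},
\[
\frac{dm}{dt}=2\int(x-y)(b(x)-b(y))\,d\pi_t+\iint|N(x_1,x_2)-N(y_1,y_2)|^2\,d\pi_t\,d\pi_t\le C\sqrt m .
\]
Hence $m(t)\le Ct^2$. Split a function $f$ at the frequency $\lambda=t^{-5/6}$. The low part has Lipschitz constant at most $C\lambda\|f\|$. The high part has $L^2$ norm at most $C\lambda^{-1/2}\|f\|$. Therefore
\begin{equation}\label{eq:small}
\int|f(x)-f(y)|\,d\pi_t\le C\big(\lambda t+t^{-1/4}\lambda^{-1/2}\big)\|f\|\le Ct^{1/6}\|f\| .
\end{equation}

\emph{Step 2: backward equations.} Let $P_t$ be either $M_{(\mu_t+\nu_t)/2}$ or $L_{\mu_t}$, and let $\tilde P_t$ be its version with the new coefficients. Fix $t_1\in(t_0,T]$ and $f$ with $\|f\|\le1$. We solve
\[
\partial_tf_t+\tilde P_tf_t=\eps Jf_t\quad(t_0\le t\le t_1),\qquad f_{t_1}=f .
\]
Consider the Gelfand triple $H^{2s}\subset H^s\subset L^2$ with the pairing $\langle\cdot,\cdot\rangle$. By Lemma \ref{lem:R}, the operators $\eps J-\tilde P_t:H^{2s}\to L^2$ are uniformly bounded on $[t_0,t_1]$. Propositions \ref{prop:vec} and \ref{prop:val} extend to $H^{2s}$ by density. They show that these operators are coercive up to a multiple of $\|\cdot\|^2$. Under these two conditions, the theorem of Lions \cite[Chapter 3]{LM} gives a solution in
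\[
\mathcal W=L^2(t_0,t_1;H^{2s})\cap H^1(t_0,t_1;L^2)\subset C([t_0,t_1];H^s),
\]
and $\frac12\frac d{dt}\|f_t\|^2=\eps\|Jf_t\|_2^2-\langle f_t,\tilde P_tf_t\rangle$.

Put $\Gamma(t)=n^{C_1\sqrt t}$, with $C_1$ large and independent of $n$. Its logarithmic derivative is $C_1/(2\delta\sqrt t)$. So the two propositions give
\begin{equation}\label{eq:energy}
\Gamma(t)\|f_t\|^2+2\int_t^{t_1}\Gamma(v)\Big(\eps\|Jf_v\|_2^2+(1+c\delta)\,\cN_{\mu_v}(f_v)\Big)dv\le\Gamma(t_1),
\end{equation}
where the term with $\cN$ is present only in the case of $L$. Since $|(P_t-\tilde P_t)f_t|\le Cn^{-1/2}Rf_t$, Lemma \ref{lem:R} and \eqref{eq:energy} imply
\begin{equation}\label{eq:res}
\int_{t_0}^{t_1}\|\partial_tf_t+P_tf_t\|_2\,dt\le C\delta^{-1}n^{-1/4}t_0^{-1/2}\,\Gamma(t_1)^{1/2}.
\end{equation}

For $t\in[t_0,T]$ the density bound gives
\begin{equation}\label{eq:crude}
|\pi_t(f\otimes\varphi)|\le Ct_0^{-1/2}\|f\|_2\|\varphi\|_2,\qquad\iint f[x,y]^2\,d\mu_t\,d\mu_t\le Ct_0^{-1}\|f\|^2,
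\end{equation}
and the second bound holds also for $\nu_t$. With Lemma \ref{lem:R}, this shows by density that the integrated forms of \eqref{eq:overlap} and \eqref{eq:diff} hold for time-dependent test functions in $\mathcal W$. We now fix $T$ with $C_1\sqrt T<1/48$.

\emph{Step 3: the eigenvalues.} Use the backward equation for $M$ in \eqref{eq:diff}. By \eqref{eq:small}, \eqref{eq:energy} and \eqref{eq:res},
\[
|(\mu_{t_1}-\nu_{t_1})(f)|\le C\big(t_0^{1/6}+\delta^{-1}n^{-1/4}t_0^{-1}\big)\Gamma(T)\le Cn^{-1/48}\,\Gamma(T).
\]
The right side tends to $0$ as $n\to\infty$. Hence $\mu_t=\nu_t$ on $[0,T]$.

\emph{Step 4: the eigenvectors.} Let $\pi_t^0$ be the image of $\mu_t$ under $x\mapsto(x,x)$. The Leibniz rule for divided differences gives
\[
L_\mu(f\varphi)=\varphi L_\mu f+fL_\mu\varphi+\int Df(\cdot,y)\cdot D\varphi(\cdot,y)\,\mu(dy).
\]
So $\pi^0$ is an overlap flow with the same marginals as $\pi$. Put $\Pi_t=\pi_t^0-\pi_t$ and
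\[
Q(t)=\sup\{|\Pi_t(f\otimes\varphi)|:\ \|f\|,\|\varphi\|\le1\},\qquad Q^*=\sup_{[t_0,T]}Q/\Gamma .
\]
Since $\|f\|_\infty\le C\delta^{-1/2}\|f\|$, the number $Q^*$ is finite, and \eqref{eq:small} gives $Q(t_0)\le C\delta^{-1/2}n^{-1/48}$.

Write $\pi_t^0\otimes\pi_t^0-\pi_t\otimes\pi_t=\Pi_t\otimes\pi_t^0+\pi_t\otimes\Pi_t$. In each term, apply the definition of $Q$ in one pair of variables and the Schwarz inequality in the other. Exchanging the arguments of $\tilde Df$ only exchanges its two components. Hence
\[
\big|(\pi_t^0\otimes\pi_t^0-\pi_t\otimes\pi_t)(\tilde Df,\tilde D\varphi)\big|\le Q(t)\big(\cN_{\mu_t}(f)+\cN_{\mu_t}(\varphi)\big).
\]

Let $f_t,\varphi_t$ solve the backward equation for $L$, with terminal values of norm at most $1$. Subtract the equations \eqref{eq:overlap} for $\pi^0$ and $\pi$, tested with $f_t\otimes\varphi_t$. By \eqref{eq:res} and \eqref{eq:crude}, the terms containing $\partial_t+L_{\mu_t}$ and the replacement of $D$ by $\tilde D$ cost at most $C\delta^{-1}n^{-1/8}\Gamma(t_1)$. Using \eqref{eq:energy} for the other terms, we get
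\[
Q(t_1)\le\Big(Q(t_0)+C\delta^{-1}n^{-1/8}+\frac{Q^*}{1+c\delta}\Big)\Gamma(t_1).
\]
Thus $Q^*\le C\delta^{-2}n^{-1/48}$, and $Q(t_1)\le C(\log n)^2n^{-1/48}\Gamma(T)$. Letting $n\to\infty$ gives $\pi_t=\pi_t^0$ on $[0,T]$.
\end{proof}

\begin{remark}\label{rem:smooth}
Suppose that (H) holds and that $a$ is smooth with bounded derivatives. Then a weakly continuous solution of \eqref{eq:marg} is determined by $\mu_0$. Indeed, in Steps 2 and 3 we may keep $n$ fixed and leave $a$ unchanged. Letting $\eps\to0$ bounds the $H^{-s}$ norm of $\mu_{t_1}-\nu_{t_1}$ by a constant times that of $\mu_{t_0}-\nu_{t_0}$. The latter tends to $0$ as $t_0\to0$, because $s>1/2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from Lemma \ref{lem:overlap}, Theorem \ref{thm:diag} and \eqref{eq:dist}.

For existence we compare pairs of approximations, following the idea of Gy\"ongy and Krylov \cite{GK}. Let $X^n$ be the strong solutions started at $X_0$ for Lipschitz coefficients converging uniformly to $g,h,b$. By \eqref{eq:bdg}, on bounded time intervals they are uniformly bounded and equicontinuous in operator norm.

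Take any sequences $n_k,m_k\to\infty$. The overlap measures of $X^{n_k}$ and $X^{m_k}$ converge along a subsequence, locally uniformly in time. By Lemma \ref{lem:overlap} the limit is an overlap flow, and by Theorem \ref{thm:diag} it is carried by the diagonal. So $(X^n)$ is a Cauchy sequence for $\|\cdot\|_\tau$, locally uniformly in time.

The limit $X$ inherits the bounds in operator norm, and it is adapted to the filtration generated by $X_0$ and $Z$. By \eqref{eq:dist} and the It\^o isometry, it solves \eqref{eq:free}.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $0<\gamma<1/2$. There are coefficients $g=h$ and $b$ which satisfy {\rm(H)} with the exponent $\gamma$ in place of $1/2$, and for which pathwise uniqueness fails. More precisely, on a suitable filtered space \eqref{eq:free} has two different solutions with the same $X_0$ and the same $Z$. Neither of them is strong.
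\end{theorem}

We show that the solutions of smooth approximating equations are sensitive to a vanishing perturbation of the noise. This way of detecting solutions that are not strong comes from the theory of stochastic flows, see \cite{Ts}.

\begin{proof}
\emph{Step 1: the coefficients.} Fix $s\in(\gamma,\frac12)$. For $n\le\infty$ and a small $\eps_0>0$ put
\[
W_n(x)=\sum_{j=0}^n2^{-j\gamma}\sin(2^jx),\qquad a_n=\frac1{1+\eps_0W_n}.
\]
Let $g_n=h_n=(a_n/\sqrt2)^{1/2}$ and $b_n=a_n\beta$, where $\beta\in C_c^\infty$ equals $-x/2$ on $[-3,3]$. These functions are $\gamma$-H\"older uniformly in $n$. The example is $n=\infty$. Until Step 4, $n$ is finite and is dropped from the notation. Constants do not depend on it.

Let $\theta$ be a Schwartz function whose Fourier transform is supported in $(\frac12,2)$ and does not vanish at $1$. For $j\le n$,
\[
\Big|\int\big(W(x+2^{-j}v)-W(x)\big)\theta(v)\,dv\Big|=c\,2^{-j\gamma}.
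\]
By the H\"older bound, large $|v|$ contribute less than half of this. So for $2^{-n}\le\ell\le1$, the oscillation of $a$ on every interval of length $C\ell$ is at least $c\ell^\gamma$.

Let $w$ be the semicircle law on $[-2,2]$. Since $W$ is odd, $\mu=w/a$ is a probability measure. On $[-2,2]$ we have
\[
L:=L_\mu=aL^0,\qquad L^0f=\int f[x,x,y]\,w(dy)-\frac x2\,\partial_xf .
\]
Here $L^0$ is the free Ornstein-Uhlenbeck operator. Its eigenfunctions are the orthogonal polynomials of $w$, with eigenvalue $-k/2$ in degree $k$. Hence $\mu$ is a stationary solution of \eqref{eq:marg}, and $L$ is self-adjoint on $L^2(\mu)$ with the polynomials as a core. We identify $Df$ with the scalar kernel $\sqrt{a(x)a(y)}\,f[x,y]$. Its squared norm in $L^2(\mu\otimes\mu)$ is $\mathcal D(f)=-2\mu(fLf)$.

\emph{Step 2: a reverse energy inequality.} We use the coordinate $\xi$ and the increments of Section \ref{sec:en1}, but with a new kernel. Let $\kappa(u)=(u^2+\ell^2)^{-s-1/2}$ and $\chi(\xi)=(1-\xi^2)_+^k$. We take $k$ so large that $\chi+|\chi'|+\chi'^2/\chi\le C\chi^{s+1/2}$. For a polynomial $f$ in $x$, with $\psi=f[\cdot,y]$, define the quadratic forms
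\begin{align*}
\A(f)&=\iint(\Delta f)^2\chi_1\chi_2\,\kappa, & \cN(f)&=\int\A(\sqrt a\,\psi)\,w(dy),\\
\A^*(f)&=\iint_{[-1,1]^2}(\Delta f)^2\chi_1^{s+1/2}\kappa, & \mathcal G(f)&=\iint\chi\,\psi^2\,d\xi\,w(dy).
\end{align*}
The density of $w$ is bounded below on $\{|\xi|\le1\}$. So $\iint_{[-1,1]^2}\chi_1(\Delta f)^2u^{-2}\le C\mathcal G(f)$. The triangle inequality through a point distributed according to $\chi$ then gives $\iint_{[-1,1]^2}(\Delta f)^2\le C\mathcal G(f)$. Since $\chi_1^{s+1/2}\kappa\le1+\chi_1u^{-2}$ and $\int\kappa\,du\le C\ell^{-2s}$, we obtain
\begin{equation}\label{eq:forms}
\A\le\A^*\le C\mathcal G\le C'\mathcal D,\qquad\A(f)\le C\ell^{-2s}\mu(f^2).
\end{equation}
We claim that there are $\eps_1,\ell_*>0$ such that
\begin{equation}\label{eq:reverse}
\A(f,Lf)+(1-\eps_1)\,\cN(f)\ge c\,\ell^{2\gamma-2s}\A(f),\qquad 2^{-n}\le\ell\le\ell_* .
\end{equation}

By \eqref{eq:Ldec}, $Lf=\beta f'+\int\psi'\,w(dy)$. As in \eqref{eq:transport}, $|\A(f,\beta f')|\le C\A^*(f)$. Put
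\[
\Sigma=\big(\overline{\sqrt a}\,\Delta\psi\big)^2+\big(\bar\psi\,\Delta\sqrt a\big)^2 .
\]
Then $(\Delta(\sqrt a\,\psi))^2=\Sigma+\bar\psi\,\Delta\psi\,\Delta a\le2\Sigma$. So \eqref{eq:key} gives
\[
\Delta f\,\Delta\psi'+(1-\eps_1)\big(\Delta(\sqrt a\,\psi)\big)^2\ge(1-2\eps_1)\Sigma+\partial_1F_1+\partial_2F_2 .
\]
Integrate this against $\chi_1\chi_2\kappa$, and integrate by parts. The derivatives falling on $\kappa$ give at least $-(s+\frac12)\sup a\cdot\A(\psi)$. As $s+\frac12<1$, for small $\eps_0,\eps_1$ the sum of this and the term with $\Sigma$ is at least $c\iint\Sigma\,\chi_1\chi_2\kappa$.

We have $|F_1|\le C|\Delta\psi|(|\Delta f|+|\psi_2u|)$, and symmetrically for $F_2$. So for any $\eps'>0$, the derivatives falling on the cutoffs contribute at most
\[
\eps'\A(\psi)+C_{\eps'}\Big(\A^*(f)+\int\chi\psi^2d\xi\Big)
\]
in absolute value. For small $\eps'$ the first term is absorbed.

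Finally, $\Sigma\ge c\,\psi_1^2(\Delta\sqrt a)^2$. Given $\xi_1\in[-1,1]$, consider the adjacent interval of length $C\ell$ on the side of the origin. On it $\chi_2\ge c\chi_1$, if $\ell$ is small. By Step 1 and H\"older continuity, it contains an interval of length $c\ell$ on which $|\Delta\sqrt a|\ge c\ell^\gamma$. Hence
\[
\iint\Sigma\,\chi_1\chi_2\kappa\ge c\,\ell^{2\gamma-2s}\int\chi\psi^2d\xi .
\]
After integration in $w(dy)$, the left side of \eqref{eq:reverse} is at least $(c\ell^{2\gamma-2s}-C)\mathcal G(f)$. The claim follows from \eqref{eq:forms}. Both \eqref{eq:forms} and \eqref{eq:reverse} extend by density to the domain of $L$.

\emph{Step 3: sensitivity to the noise.} Let $n$ be large and $\eps=2^{-2n\gamma}$. With small constants $c_0,c_1>0$ define
\[
\ell(t)^{2s-2\gamma}=2^{-n(2s-2\gamma)}+c_1t,\qquad m(t)=c_0\big(\ell(t)^{2s}-\ell(0)^{2s}\big).
\]
Fix $T>0$, independent of $n$, such that $\ell(T)\le\ell_*$. Then
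\begin{equation}\label{eq:m}
\frac{dm}{dt}\le Cc_1\ell^{2\gamma}\le C'c_1\big(\eps+m\,\ell^{2\gamma-2s}\big).
\end{equation}
Let $A_t$ be the operator on $L^2(\mu)$ of the form $m(t)\A$, with $\ell=\ell(t)$. By \eqref{eq:forms}, $0\le A_t\le\eps_1/2$ if $c_0$ is small. For a parameter $\alpha\in[0,1]$ consider the Hilbert norms
\[
|f|_t^2=\mu(f^2)-\alpha\,m(t)\A(f).
\]
We use the same symbol for their tensor squares. Since $A_t\otimes A_t\le\frac{\eps_1}2A_t\otimes1$,
\[
|Df|_t^2\le\mathcal D(f)-(2-\eps_1/2)\,\alpha m\,\cN(f).
\]

Let $f_t=e^{(t_1-t)L}f$, where $f$ is a polynomial and $t_1\le T$. The kernel $\kappa$ decreases in $\ell$. So \eqref{eq:reverse}, \eqref{eq:forms} and \eqref{eq:m} give, for small $c_1$ and $\eps\le\eps_1/2$,
\begin{align*}
\frac d{dt}|f_t|_t^2&\ge\mathcal D(f_t)+2\alpha m\,\A(f_t,Lf_t)-\alpha\frac{dm}{dt}\A(f_t)\\
&\ge(1-\eps)\mathcal D(f_t)-2(1-\eps_1)\alpha m\,\cN(f_t)\ \ge\ (1-\eps)|Df_t|_t^2 .
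\end{align*}
As $m(0)=0$, it follows that
\begin{equation}\label{eq:super}
\mu(f_0^2)+(1-\eps)\int_0^{t_1}|Df_t|_t^2\,dt\le|f|_{t_1}^2 .
\end{equation}

Let $X^n,Y^n$ be the strong solutions with a common initial value of distribution $\mu$, driven by $Z$ and by $Z^n=\varrho Z+\sqrt{1-\varrho^2}\,\widetilde Z$, where $\varrho=(1-\eps)^2$. By Remark \ref{rem:smooth} both have distribution $\mu$ at all times. By Lemma \ref{lem:overlap},
\[
\pi_{t_1}(f\otimes\varphi)=\mu(f_0\varphi_0)+(1-\eps)^2\int_0^{t_1}(\pi_t\otimes\pi_t)(Df_t,D\varphi_t)\,dt .
\]
Let $Q(\alpha)$ be the supremum over $t\le T$ of the norm of the bilinear form $\pi_t$ with respect to $|\cdot|_t$. The form $\pi_t\otimes\pi_t$ has norm at most $Q(\alpha)^2$. So the Schwarz inequality and \eqref{eq:super} give
\[
Q(\alpha)\le\max\big(1,(1-\eps)Q(\alpha)^2\big).
\]
Thus $Q$ takes no value in $(1,\frac1{1-\eps})$. It is continuous and $Q(0)\le1$, so $Q(1)\le1$. Taking $f(x)=\varphi(x)=x$, we conclude that
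\begin{equation}\label{eq:sep}
\|X_t^n-Y_t^n\|_\tau^2\ge2m(t)\A(f)\ge c\,m(t),\qquad t\le T .
\end{equation}

\emph{Step 4: the limit.} Realize all these processes in one filtered algebra $\M$. Pass to its tracial ultrapower along a nonprincipal ultrafilter, filtered by the ultrapowers of the $\M_t$. Freeness is preserved, so $Z$ is a circular Brownian motion for this filtration. The sequence $(Z^n)$ also represents $Z$.

By \eqref{eq:bdg}, the sequences $(X^n)$ and $(Y^n)$ represent adapted norm-continuous processes $X$ and $Y$, with $X_0=Y_0$. The coefficients converge uniformly, and the Riemann sums converge to the stochastic integrals uniformly in $n$. So $X$ and $Y$ solve \eqref{eq:free} with the coefficients $n=\infty$. By \eqref{eq:sep},
\[
\|X_t-Y_t\|_\tau^2\ge c\,t^{s/(s-\gamma)},\qquad t\le T .
\]
The pairs $(X,Z)$ and $(Y,Z)$ have the same $*$-distribution. If either solution were strong, they would therefore be equal.
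\end{proof}

\section{Applications to large matrix diffusions}\label{sec:appl}

We return to equation \eqref{eq:matrix} on real symmetric $p\times p$ matrices. Now $\tau=p^{-1}\Tr$.

\begin{theorem}\label{thm:matrix}
Assume {\rm(H)}. For each $p$, let $X^p$ solve \eqref{eq:matrix}. Let $Y^p$ solve the same equation, on the same filtered space and with the same Brownian matrix, with continuous coefficients $g_p,h_p,b_p$ which converge uniformly to $g,h,b$. Suppose that
\[
\sup_p\ex\|X_0^p\|_\tau^2<\infty,\qquad \ex\|X_0^p-Y_0^p\|_\tau^2\to0 .
\]
Then for every $T$
\[
\lim_{p\to\infty}\ex\sup_{t\le T}\frac1p\Tr\,(X_t^p-Y_t^p)^2=0 .
\]
\end{theorem}

\begin{proof}
Let $\pi_t^p$ be the overlap measure of $X^p_t,Y^p_t$, and let $f,\varphi\in C_c^\infty$. Apply It\^o's formula to $\tau(f(X^p_t)\varphi(Y^p_t))$. By Fourier inversion and Duhamel's formula, the matrix derivatives of $f$ and $\varphi$ are absolutely convergent integrals of products with unitary factors. So the computation of Lemma \ref{lem:overlap} applies, with the rules
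\[
dB\,A\,dB^T=dB^TA\,dB=\Tr(A)I\,dt,\qquad dB\,A\,dB=dB^TA\,dB^T=A^Tdt .
\]
The first rule produces the right side of \eqref{eq:overlap}. The second produces $1/p$ times normalized traces of products of matrices with bounded operator norms, hence a term $O(1/p)$. The martingale part has quadratic variation $O(p^{-2})$.

The coefficients are bounded, so $\ex\sup_{t\le T}(\|X_t^p\|_\tau^2+\|Y_t^p\|_\tau^2)\le C$. It follows that $(\pi^p)$ is tight among continuous measure-valued paths. Every limit point is almost surely an overlap flow which starts on the diagonal. By Theorem \ref{thm:diag},
\[
I_p=\ex\int_0^T\!\!\int\min(1,|x-y|)\,d\pi_t^p\,dt\longrightarrow0 .
\]
Doob's inequality, the It\^o isometry and \eqref{eq:dist} now give
\[
\ex\sup_{t\le T}\|X_t^p-Y_t^p\|_\tau^2\le C\,\ex\|X_0^p-Y_0^p\|_\tau^2+CI_p+o(1).\qedhere
\]
\end{proof}

With $(g_p,h_p,b_p)=(g,h,b)$, this is asymptotic pathwise uniqueness for the matrix equation. With smooth approximations, it shows that the initial value and the Brownian matrix asymptotically determine any weak solution and its spectral subspaces.

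\begin{corollary}
Assume {\rm(H)} and let $(X^p,B^p)$ be weak solutions of \eqref{eq:matrix} with $\sup_p\ex\|X^p_0\|_\tau^2<\infty$. There are processes $Y^p$, adapted to the filtration generated by $X_0^p$ and $B^p$, such that $\ex\sup_{t\le T}\|X_t^p-Y_t^p\|_\tau^2\to0$ for every $T$. Moreover, for every $t>0$ and every interval $I$,
\[
\ex\|\mathbf 1_I(X_t^p)-\mathbf 1_I(Y_t^p)\|_\tau^2\to0 .
\]
\end{corollary}

\begin{proof}
Let $Y^p$ be the strong solution started at $X_0^p$, with the coefficients mollified at scale $1/p$. The first assertion is Theorem \ref{thm:matrix}. The limit points of $\pi_t^p$ are carried by the diagonal, and they have no atoms by Lemma \ref{lem:density}. So the second assertion follows from \eqref{eq:dist}.
\end{proof}

\begin{remark}
The same proofs apply to Hermitian matrices driven by a complex Brownian matrix with $\ex|B_{ij}(t)|^2=t$, with $B^*$ in place of $B^T$. In that case $dB\,A\,dB=0$.
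\end{remark}

\begin{remark}
The conditions on $g/h$ and $b/(gh)$ make the vector field $V_0$ Lipschitz in the Lamperti coordinate. The proof needs this where the spectral density is small, since the noise has little smoothing effect there. We do not know whether these two conditions can be weakened, for instance to Lipschitz continuity of $b$ and $1/2$-H\"older continuity of $g$ and $h$ separately.
\end{remark}

\end{document}
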